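# A short proof of Saponov's theorem on reflection equation modules, and their irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saponov gave explicit matrices that make the tensor powers $V^{\otimes k}$ into modules over the reflection equation algebra of a Hecke $R$-matrix. He decomposed these modules by Young diagrams and computed central characters. We observe that his matrices are relative traces for the Hecke algebra. A two-line product formula then reduces the defining relations, for all $k$ at once, to an identity on two tensor factors. The same method gives the characters. It also proves that the modules are irreducible, as Saponov conjectured.

## 1. Statements

Let $M=\mathrm{Mat}_n(\mathbb C)$, with matrix units $E_{ij}$. Matrices act on the right on the space $V=\mathbb C^n$ of row vectors. Subscripts on operators indicate tensor factors, and $P$ is the flip. Let $q\ne0$ be a complex number that is not a root of unity. Put $\lambda=q-q^{-1}$ and $[m]=(q^m-q^{-m})/\lambda$.

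Fix an invertible $R\in M\otimes M$, and write $T=R^{-1}$, $R_i=R_{i,i+1}$ and $T_i=R_i^{-1}$. We assume the braid and Hecke relations
$$R_1R_2R_1=R_2R_1R_2,\qquad R-T=\lambda I .$$
We also assume that $R$ is *skew-invertible*: for some $\Psi\in M\otimes M$,
$$\operatorname{Tr}_2(R_{12}\Psi_{23})=P_{13}=\operatorname{Tr}_2(\Psi_{12}R_{23}).\tag{1}$$
Put $B=\operatorname{Tr}_1\Psi$ and $C=\operatorname{Tr}_2\Psi$.

The *modified reflection equation algebra* $\mathcal L$ is generated by the entries of $L=(l_{ij})$, subject to
$$RL_1RL_1-L_1RL_1R=RL_1-L_1R.\tag{2}$$
The substitution $\hat L=I-\lambda L$ turns (2) into the homogeneous reflection equation. Put $s_m=\operatorname{Tr}(CL^m)$.

Fix $k\ge1$. For $X\in M$ define elements of $M^{\otimes k}$ by
$$X^{(s)}=T_{s-1}\cdots T_1X_1T_1\cdots T_{s-1},\qquad D(X)=X^{(1)}+\dots+X^{(k)}.$$
The Hecke algebra $H_k$ acts on $V^{\otimes k}$ through the $T_i$. We use the same symbols for its elements and their matrices.

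**Theorem 1** (Saponov [S]).

**(a)** The rule $l_{ij}\triangleright v=v\,D(BE_{ji})$ makes $V^{\otimes k}$ a left $\mathcal L$-module.

**(b)** This module is the direct sum of the submodules $V^{\otimes k}e$, where $e$ runs over the Young idempotents of $H_k$. On $V^{\otimes k}e$ the generator $l_{ij}$ acts by $eD(BE_{ji})e$. Up to isomorphism, this submodule $V_\nu$ depends only on the shape $\nu$ of $e$.

**(c)** The subspace $V_\mu\otimes V_\nu$ of $V^{\otimes(|\mu|+|\nu|)}$ is a submodule isomorphic to $\bigoplus_\sigma c^\sigma_{\mu\nu}V_\sigma$, with Littlewood–Richardson multiplicities.

**(d)** Suppose that $R$ has symmetry rank $p$, so that the antisymmetrizers act with $A^{(p)}\neq0$ and $A^{(p+1)}=0$. Then $s_1$ acts on $V_\nu$ by $q^{-2p}\sum_{(i,j)\in\nu}q^{2(i-j)}$.

If $\nu=(k)$, put $\kappa=k-1$. If $\nu=(1^k)$, put $\kappa=1-k$. In these two cases $l_{ij}$ acts by $q^{-\kappa}[k]\,e(BE_{ji})_1e$, and for every $m\geq1$ the element $s_m$ acts by
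$$q^{-p-m(p+\kappa)}\,[k]\,[p+\kappa]^{m-1}.$$

The matrix $D(BE_{ji})$ is exactly the matrix $\rho_k^t(l_i^{\,j})$ of [S]. Saponov assumes finite symmetry rank throughout. We need it only in (d).

**Theorem 2.** The matrices $D(BE_{ji})$ generate the whole commutant of $H_k$ in $M^{\otimes k}$. Hence the nonzero modules $V_\nu$ with $\nu\vdash k$ are irreducible and pairwise non-isomorphic.

## 2. Earlier work and what is new

I know of three earlier routes to these modules.

1. **Direct expansion.** Saponov [S] proves (a) by induction on $k$. He expands each quadratic term of (2) into $k^2$ summands, evaluates two families of partial traces of $R$-matrix chains, and cancels the unwanted terms. Because of its length, the calculation is printed in outline.

2. **A braided coproduct.** Gurevich, Pyatov and Saponov [GPS1] construct a rigid braided category and a braided bialgebra structure on $\mathcal L$. This removes the rank assumption.

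3. **Quantum doubles.** One introduces permutation relations between $\mathcal L$ and the tensor algebra of $V$, and checks that they respect the defining relations [GPS2, GS, GPeS]. This is the shortest earlier route, but it gives the action implicitly:
$$(\hat L_1R_1\cdots R_k)\triangleright x_1\cdots x_k=T_1\cdots T_k\,x_1\cdots x_k.$$
To obtain (a) and (b), one must still solve these equations for the generators and check compatibility with the Hecke action.

Gurevich, Saponov and Zaitsev [GSZ] have computed the central characters for all shapes when the symmetry rank is finite. Irreducibility is known for the Drinfeld–Jimbo $R$-matrix. For general $R$ it is conjectured in [S] and listed as open in [GSZ, §3] (January 2026). I know of no later solution.

**The simplification.** The decomposition (b) requires us in any case to know that $D(X)$ commutes with $H_k$. We prove this first and use it to deduce (a), through formula (7) below. The proof of (a) then has no induction on $k$, no traces of chains, no coproduct and no auxiliary algebra. This proof and Theorem 2 are the new contributions.

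**Credit.** Lemmas 1 and 2 are known (see [S] and [GPS1, §2]), and we prove both in full. The maps $N_j$ below are the relative traces, or relative norms, of Hoefsmit and Scott; see [J] and [DGW, §3]. Formula (7) is a small case of the Mackey formula. The last step of Theorem 2 is the usual Gaschütz–Higman averaging argument.

**Facts quoted.** Part (a) is proved from the definitions. Elsewhere we use the following standard facts about the abstract Hecke algebra [GP, OP].

- **(H1)** $H_k$ is a product of matrix algebras indexed by the partitions of $k$. The Young idempotents, one for each standard tableau, are its diagonal matrix units.
- **(H2)** If $e,f$ have shapes $\mu,\nu$, then $e\otimes f$ is a sum of orthogonal primitive idempotents, $c^\sigma_{\mu\nu}$ of which have shape $\sigma$.
- **(H3)** If $s$ lies in box $(i,j)$ of the tableau of $e$, then $eR_{s-1}\cdots R_1R_1\cdots R_{s-1}=q^{2(j-i)}e$. For one row $eT_i=T_ie=q^{-1}e$, and for one column $eT_i=T_ie=-qe$. The antisymmetrizers satisfy
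$$[p+1]A^{(p+1)}=A^{(p)}_{2\dots p+1}\,(q^p-[p]R_1)\,A^{(p)}_{2\dots p+1}.$$
- **(H4)** The products $T_w$ along reduced words, $w\in S_k$, form a basis of $H_k$. If $\tau(h)$ is the coefficient of $1$ in $h$, then $\tau(T_uT_{w^{-1}})=\delta_{uw}$.

## 3. The modules

**Lemma 1.** Every $D(X)$ commutes with $T_1,\dots,T_{k-1}$.

*Proof.* If $s<i$, then $T_i$ and $X^{(s)}$ act on different factors. If $s>i+1$, move $T_i$ through $X^{(s)}$. The first chain turns it into $T_{i+1}$, which commutes with $X_1$, and the second chain turns it back into $T_i$.

The remaining two summands are $A+T_iAT_i$ with $A=X^{(i)}$. Since $T_i^2=1-\lambda T_i$, multiplying this by $T_i$ on either side gives $T_iA+AT_i-\lambda T_iAT_i$. ∎

Write $R$ in blocks as $R=\sum_{a,b}W^{ab}\otimes E_{ab}$. The first equality in (1) shows that the $W^{ab}$ span $M$. Applying $\operatorname{Tr}_1$ to the second gives
$$\operatorname{Tr}_1(B_1R)=I,\qquad\text{that is,}\qquad \operatorname{Tr}(BW^{ab})=\delta_{ab}.\tag{3}$$

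**Lemma 2.** We have $\operatorname{Tr}_1(W^{ab}_1TB_1)=BE_{ba}$, and $T$ commutes with $B_1B_2$.

*Proof.* Apply $\operatorname{Tr}_1(B_1\,\cdot\,)$ to the braid relation $R_1^{\pm1}R_2R_1^{\mp1}=R_2^{\mp1}R_1R_2^{\pm1}$. By (3), the right side becomes the identity. Comparing coefficients of $E_{ab}$ in the third factor gives
$$\operatorname{Tr}_1(B_1R^{\pm1}X_2R^{\mp1})=\operatorname{Tr}(BX)\,I$$
for $X=W^{ab}$, and hence for all $X\in M$.

Write $T=\sum U^{ab}\otimes E_{ab}$, take $X=E_{bc}$, and read off the $(a,d)$ entry:
$$\operatorname{Tr}(BW^{ab}U^{cd})=B_{cb}\,\delta_{ad}=\operatorname{Tr}(BU^{ab}W^{cd}).$$
These two identities say that
$$\operatorname{Tr}_1(W_1^{ab}TB_1)=BE_{ba},\qquad \operatorname{Tr}_1(W_1^{ab}B_1T)=E_{ba}B.$$
Thus $\operatorname{Tr}_1(W_1^{ab}\,\cdot\,)$ sends both $TB_1B_2$ and $B_1B_2T$ to $BE_{ba}B$. The $W^{ab}$ span $M$, so these two matrices are equal. ∎

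For any $W,A\in M$ we have
$$\sum_{c,d}W_{cd}\,E_{jd}AE_{ci}=\operatorname{Tr}(WA)\,E_{ji}.\tag{4}$$
So for $W=W^{ab}$, equation (3) and Lemma 2 can be written as
$$\sum_{c,d}W_{cd}\,BE_{jd}\,BE_{ci}=\delta_{ab}BE_{ji},\qquad
\sum_{c,d}W_{cd}\,(BE_{jd})_1\,T\,(BE_{ci})_1=BE_{ji}\otimes BE_{ba}.\tag{5}$$

### Proof of Theorem 1(a)

For $1\le j\le k$ and $A\in M^{\otimes k}$, put
$$N_j(A)=\sum_{s=j}^{k}T_{s-1}\cdots T_j\,A\,T_j\cdots T_{s-1},$$
where the term $s=j$ is $A$. Then
$$D(X)=N_1(X_1)=X_1+N_2(T_1X_1T_1).\tag{6}$$
(If $k=1$, omit all terms containing $N_2$.)

A factor that commutes with $T_j,\dots,T_{k-1}$ can be moved inside $N_j$ from either side. In particular, $X_1$ and $Y_1$ can be moved inside $N_2$. By Lemma 1, $D(X)$ and $D(Y)$ can be moved inside $N_1$, so
$$D(X)D(Y)=N_1\big(X_1D(Y)\big)=N_1\big(D(X)Y_1\big).$$
Insert (6), writing $F=N_1\circ N_2$ and $T=T_1$. This gives the product formula
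$$\boxed{\,D(X)D(Y)-D(XY)=F(X_1TY_1\cdot T)=F(T\cdot X_1TY_1).\,}\tag{7}$$

Let $r$ be the anti-homomorphism from the free algebra on the $l_{ij}$ to $M^{\otimes k}$ with $r(l_{ij})=D(BE_{ji})$. Put $Q=L_1RL_1-L_1$, so that (2) reads $RQ=QR$. We must show that $r$ kills the entries of $RQ-QR$.

For $Z=E_{ji}\otimes E_{ba}$ and $W=W^{ab}$,
$$\operatorname{Tr}(ZQ)=\sum_{c,d}W_{cd}\,l_{ic}l_{dj}-\delta_{ab}\,l_{ij}.$$
Apply $r$, and use (7) with $X=BE_{jd}$ and $Y=BE_{ci}$. By (5),
$$r(\operatorname{Tr}ZQ)=F(B_1B_2ZT)=F(TB_1B_2Z).$$
By linearity this holds for all $Z\in M\otimes M$. Use the first expression for $ZR$ and the second for $RZ$. Since $T$ commutes with $B_1B_2$, we obtain
$$r(\operatorname{Tr}ZRQ)=F(B_1B_2Z)=r(\operatorname{Tr}RZQ)=r(\operatorname{Tr}ZQR).$$
As $Z$ is arbitrary, $r$ kills every entry of $RQ-QR$. ∎

### Proof of Theorem 1(b) and (c)

By Lemma 1, $H_k$ acts by module endomorphisms. Hence each idempotent $e$ cuts out a submodule, with the stated matrices, and orthogonal sums of idempotents give direct sums of submodules.

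By (H1), primitive idempotents of the same shape satisfy $e'=h^{-1}eh$ for some unit $h\in H_k$. Right multiplication by $h$ is then an isomorphism $V^{\otimes k}e\to V^{\otimes k}e'$. This proves (b).

Finally, $V_\mu\otimes V_\nu$ is the image of $e\otimes f$, so (H2) gives (c). ∎

## 4. The characters

Put $\gamma=\operatorname{Tr}B$ and $\beta=1-\lambda\gamma$. Applying $\operatorname{Tr}_3$ to the first equality in (1) gives $\sum C_{ba}W^{ab}=I$. Hence Lemma 2, the relation $T=R-\lambda I$ and (3) give
$$BC=\operatorname{Tr}_1(TB_1)=\beta I.\tag{8}$$

Let $y=\gamma+\beta N_2(T_1)$, which lies in the image of $H_k$. By (6), (8) and (4) with $W=I$,
$$\sum_c(BE_{jc})_1\,D(BE_{ci})=(BE_{ji})_1\,y.\tag{9}$$

It follows by induction on $m$ that
$$r\big((L^m)_{ij}\big)=N_1\big((BE_{ji})_1\,y^{m-1}\big).$$
Indeed, $r((L^{m+1})_{ij})=\sum_c r((L^m)_{cj})\,D(BE_{ci})$. By Lemma 1, the last factor moves inside $N_1$ and past $y^{m-1}$, and then (9) applies.

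Multiply by $C_{ji}$ and sum over $i,j$. By (8),
$$r(s_m)=\beta\,N_1(y^{m-1}).\tag{10}$$

### Proof of Theorem 1(d)

Apply $\operatorname{Tr}_1(B_1\,\cdot\,)$ to the recursion in (H3). This gives $(q^p\gamma-[p])A^{(p)}=0$, so $\gamma=q^{-p}[p]$ and $\beta=q^{-2p}$. The value of $s_1$ on $V_\nu$ now follows from (10) and (H3).

For one row or one column, every $T_i$ acts by the scalar $t=q^{-1}$ or $t=-q$, respectively. Therefore
$$eN_1(A)e=\sum_{s=0}^{k-1}t^{2s}\,eAe=q^{-\kappa}[k]\,eAe.$$
This gives the stated matrices of the generators.

Since $\lambda t=1-t^2$, the element $1-\lambda y=\beta(1-\lambda N_2(T_1))$ acts by
$$\beta\Big(1-\lambda\sum_{s=1}^{k-1}t^{2s-1}\Big)=\beta t^{2k-2}=q^{-2(p+\kappa)}.$$
So $y$ acts by $q^{-(p+\kappa)}[p+\kappa]$. Substituting into (10) gives the stated value of $s_m$. ∎

## 5. Irreducibility

We now prove Theorem 2. Nothing in this section is needed for Theorem 1.

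We use the standard normal form of permutations: each $T_w$ can be written uniquely as $d_1d_2\cdots d_k$, where $d_j=T_{s-1}\cdots T_j$ for some $s$ with $j\le s\le k$.

**Step 1: $B$ is invertible.** By (8), it suffices to show $\beta\ne0$. For symmetry rank $p$ we already know that $\beta=q^{-2p}$.

In general, suppose $\beta=0$, so that $\gamma\neq0$. For $w\ne1$, the generator $T_i$ of least index occurs exactly once in the normal form of $T_w$. Tracing over factor $i$ first and using (8) gives $\operatorname{Tr}(B^{\otimes k}T_w)=0$. Hence
$$\operatorname{Tr}(B^{\otimes k}h)=\gamma^k\tau(h)\qquad(h\in H_k).$$
By (H4), the algebra $H_k$ then embeds in $M^{\otimes k}$ for every $k$. This is impossible, since $k!>n^{2k}$ for large $k$.

Let $\mathcal A=r(\mathcal L)$, and let $\mathcal S$ be the commutant of $H_k$. By Step 1, $\mathcal A$ is the unital algebra generated by all the $D(X)$. By Lemma 1, $\mathcal A\subseteq\mathcal S$.

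Let $M_{\le j}\subseteq M^{\otimes k}$ be the subalgebra acting on the first $j$ factors. Products of subspaces below mean linear spans.

**Step 2: for $j<k$, the products $ZX^{(j+1)}$ with $Z\in M_{\le j}$ and $X\in M$ span $M_{\le j+1}$.**

By (5) and Step 1, the products $X_1TY_1$ span $M\otimes M$. Using this in factors $j$ and $j+1$ gives
$$M_{\le j+1}=M_{\le j}\,T_j\,M_{\le j}.$$
Since $M_{\le j-1}$ commutes with $T_j$, induction on $j$ gives
$$M_{\le j+1}=M_{\le j}\,T_j\cdots T_1\,M_{\le1}.$$
Now multiply on the right by $T_1\cdots T_j$, which is a unit of $M_{\le j+1}$.

**Step 3: the map $F_j=N_1\circ\dots\circ N_j$ sends $M_{\le j}$ into $\mathcal A$.**

This is clear for $j=1$. Assume it for some $j<k$, and let $Z\in M_{\le j}$. Split
$$D(X)=\sum_{s\le j}X^{(s)}+N_{j+1}(X^{(j+1)}).$$
As in the proof of (7), move $D(X)$ inside $F_j$ and $Z$ inside $N_{j+1}$:
$$F_j(Z)\,D(X)=F_j\Big(Z\sum_{s\le j}X^{(s)}\Big)+F_{j+1}\big(ZX^{(j+1)}\big).$$
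The left side and the first term on the right lie in $\mathcal A$. So the last term does too, and Step 2 completes the induction.

**Step 4: averaging.** By the normal form,
$$z:=F_k(1)=\sum_{w\in S_k}T_wT_{w^{-1}}.$$
We claim that this sum is a unit of $H_k$. By (H4), the trace of left multiplication by $h$ on $H_k$ is $\tau(hz)$. If $hz=0$, this trace therefore vanishes on the left ideal $H_kh$. By (H1), that forces $h=0$, which proves the claim.

By Step 3, the matrix $z$ lies in $\mathcal A\subseteq\mathcal S$, so $z^{-1}\in\mathcal S$. Elements of $\mathcal S$ move inside $F_k$. Hence every $S\in\mathcal S$ satisfies
$$S=Sz^{-1}F_k(1)=F_k(Sz^{-1})\in\mathcal A .$$
Thus $\mathcal A=\mathcal S$.

Since $H_k$ is semisimple, its commutant is the product of the full endomorphism algebras of the multiplicity spaces in $V^{\otimes k}$. These spaces are the nonzero $V_\nu$. They are therefore irreducible and pairwise non-isomorphic. ∎

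**Remark.** Saponov's second series, the modules "of $R$ type", is irreducible for the same reason. There the generators of the homogeneous algebra act, up to a nonzero scalar, by the blocks in factor $k+1$ of
$$R_k\cdots R_1R_1\cdots R_k=1+\lambda\sum_{s=1}^kR_s\cdots R_{k-1}\,R_k\,R_{k-1}\cdots R_s .$$
Reverse the order of the first $k$ factors. The blocks become $\delta_{ab}+\lambda D'(W^{ab})$, where $D'$ is defined like $D$ with $T'=PRP$ in place of $T$. Since the $W^{ab}$ span $M$, the image algebra is generated by all the $D'(X)$, and the products $X_1T'Y_1$ span $M\otimes M$. Lemma 1 and Steps 2–4 now apply, with $q^{-1}$ in place of $q$.
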